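\documentclass[a4paper,fleqn]{article}
\usepackage{amsmath,amssymb}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\R}{\mathbb{R}}

\begin{document}

\title{Volkov--Akulov action, its four-fermion form and\\ the number of supercharges}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
The eight-fermion vertex of the $D=4$, $N=1$ Volkov--Akulov action is known to cancel, while the equivalent Komargodski--Seiberg action lacks the six-fermion vertex. An explicit real field redefinition is given that removes both, so that the Goldstino is described exactly by a four-fermion Lagrangian. In dimension $D\ge3$ such a form is shown to exist if and only if there are at most four real supercharges. The cancellation of the highest vertex of the determinant is also classified: it occurs precisely for minimal supersymmetry in $D=3,4,6,10$.
\end{abstract}

\section{Introduction}

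The Nambu--Goldstone fermion of Volkov and Akulov \cite{VA} is a Grassmannian field, so its nonlinear action is a polynomial. The degree of this polynomial depends on the choice of the field variable.

This paper asks how low the degree can be made. The answer is four for $D=4$, $N=1$, and all supersymmetries that admit this value are found.

\section{The Goldstino actions and their highest vertices}

The Volkov--Akulov (VA) action is the invariant volume of a hypersurface in superspace. Its construction for any $N$ is reviewed by Zheltukhin \cite{Z1}. In four dimensions it has vertices with four, six and eight fermions. Kuzenko and McCarthy \cite{KM} found that the last one vanishes for $N=1$. Zheltukhin \cite{Z2} gave a second proof and mentioned extended supersymmetry and higher dimensions as further cases to study.

Other Goldstino actions come from constrained superfields \cite{Roc,SW,CDDFG,KS}, with an extension to any $N$ in \cite{CDF}. The action of Casalbuoni et al.\ \cite{CDDFG} and of Komargodski and Seiberg \cite{KS}, called KS below, has vertices with four and eight fermions. Kuzenko and Tyler mapped it exactly to the VA action \cite{KT1}. They then computed the whole family of $N=1$ actions obtained by chirally covariant redefinitions \cite{KT2}, and pointed to the KS action as apparently the simplest model. The action of Section~4 is necessarily a member of their family, but to my knowledge it has not been noticed that the family has a purely quartic member. For Nambu--Goldstone bosons, a quartic description of the planar sigma model amplitudes was recently obtained by other means \cite{CHZ}.

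\section{The supersymmetry algebra and the admissible redefinitions}

Let $D\ge3$ and $\eta_{mn}=\mathrm{diag}(-1,1,\dots,1)$. Consider a super-Poincar\'e algebra without central charges, whose $s$ real supercharges span a spinor space $S$. In a suitable basis its structure constants $\Gamma^m$ and the dual matrices $\tilde\Gamma^m$ are \cite{Del}
\begin{equation}\label{gam}
\Gamma^m=(1,\gamma^i),\qquad \tilde\Gamma^m=(1,-\gamma^i),\qquad \{\gamma^i,\gamma^j\}=2\delta^{ij},
\end{equation}
where the $\gamma^i$ are real symmetric $s\times s$ matrices. The VA Lagrangian, without its constant term and with unit coupling, is
\begin{equation}\label{VA}
L_{VA}=\det(1+T)-1=\sum_{k=1}^{D}T^{(k)},\qquad T^n{}_m=\theta\,\Gamma^n\partial_m\theta .
\end{equation}
Here $T^{(k)}$ is the sum of the principal $k\times k$ minors of $T$, and it contains $2k$ fields. The usual factor $i$ in $T$ has been absorbed by $\theta\to e^{-i\pi/4}\theta$, after which Hermitian expressions have real coefficients.

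A redefinition is called \emph{admissible} if it has the form
\begin{equation}\label{red}
\theta=\psi+r^{(1)}(\psi)+r^{(2)}(\psi)+\dots,
\end{equation}
where $r^{(k)}$ is a real, Lorentz covariant polynomial with constant coefficients, containing $2k+1$ fields and $k$ derivatives. This is the power counting of \cite{KM,KT2}. No internal symmetry is required. A monomial with more than $s$ undifferentiated fields vanishes, so all series terminate and the admissible redefinitions form a group.

The sign $\simeq$ denotes equality up to the divergence of a local polynomial. A Lagrangian $L$ is \emph{equivalent} to $L_{VA}$ if $L[\psi]\simeq L_{VA}[\theta(\psi)]$ for some admissible redefinition. Terms that are divergences are not counted as vertices.

The following statements will be proved.
\begin{enumerate}
\item[(I)] For $s\le4$, that is for $(D,N)=(3,1),(3,2),(4,1)$, the Lagrangian $L_{VA}$ is equivalent to one with only quadratic and quartic terms.
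\item[(II)] The term $T^{(D)}$ vanishes if and only if $(D,s)=(3,2)$, $(4,4)$, $(6,8)$ or $(10,16)$. No other term of (\ref{VA}) vanishes or is a divergence.
\item[(III)] Every Lagrangian equivalent to $L_{VA}$ has a four-fermion vertex. For $s\ge6$ it also has a six-fermion vertex.
\item[(IV)] Let $S$ consist of $N$ copies of one irreducible real spinor. An $O(N)$-covariant admissible redefinition cannot remove the vertex with $2k$ fermions for any $3\le k\le\min(D,N)$.
\end{enumerate}

The proofs of (III) and (IV) use the fact that a divergence has zero average on periodic fields. The test fields are built from the functions
\begin{equation}\label{wave}
f_i=\eta_i\cos t_i+\tilde\eta_i\sin t_i,\qquad f_i^2=\dot f_i^2=0,\qquad \tau_i:=f_i\dot f_i=\eta_i\tilde\eta_i,
\end{equation}
where $\eta_i,\tilde\eta_i$ are Grassmannian constants and the $t_i$ are independent linear coordinates.

\section{The four-fermion form of the $N=1$ action}

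For $D=4$, $N=1$ we use the two-component notation of \cite{KT1}. The VA field is $\lambda$, with $T^n{}_m=i\lambda\sigma^n\partial_m\bar\lambda-i\partial_m\lambda\sigma^n\bar\lambda$, and the action is $-\frac12\int d^4x\,L_{VA}$. Put
\[
K[\psi]=i\psi\sigma^m\partial_m\bar\psi-i\partial_m\psi\sigma^m\bar\psi,\qquad
A=\psi^2,\qquad \bar A=\bar\psi^2,\qquad C=A\Box\bar A+\bar A\Box A .
\]
One published result is needed. Kuzenko and Tyler (\cite{KT1}, Eqs.~(5) and (6) with $\kappa=1$) give an admissible redefinition $\lambda(\psi)$ for which
\begin{equation}\label{KS}
L_{VA}[\lambda(\psi)]\simeq L_{KS}[\psi]:=K+\partial^mA\,\partial_m\bar A+A\bar A\,\Box A\,\Box\bar A .
\end{equation}
Since $A^2=\bar A^2=0$, we have $C^2=2A\bar A\,\Box A\,\Box\bar A$, and therefore
\begin{equation}\label{KS2}
L_{KS}\simeq K-\tfrac12C+\tfrac12C^2 .
\end{equation}

To lowest order the field equation of (\ref{KS2}) implies $K=C$. This suggests trading the eight-fermion term $\frac12C^2$ for the four-fermion term $\frac12K^2$, that is, considering
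\begin{equation}\label{Q}
L_Q[\chi]=K[\chi]+\partial^m\chi^2\,\partial_m\bar\chi^2+\tfrac12K[\chi]^2 .
\end{equation}
The trade can be made exactly and off shell by a rescaling $\chi=\Phi^{1/2}\psi$ with a real even composite field $\Phi$. The derivatives of a real factor cancel in the kinetic term, so $K[\chi]=\Phi K$, where $K=K[\psi]$. For the second term of (\ref{Q}), integration by parts gives
\begin{align*}
\partial^m(\Phi A)\,\partial_m(\Phi\bar A)
&=\Phi^2\partial^mA\,\partial_m\bar A+\tfrac12\partial^m(\Phi^2)\,\partial_m(A\bar A)+A\bar A\,(\partial\Phi)^2\\
&\simeq-\tfrac12\Phi^2C+A\bar A\,(\partial\Phi)^2 .
\end{align*}
Hence
\begin{equation}\label{QPhi}
L_Q[\Phi^{1/2}\psi]\simeq\Phi K+\tfrac12\Phi^2(K^2-C)+A\bar A\,(\partial\Phi)^2 .
\end{equation}

Take $\Phi=1+\Phi_1+\Phi_2+\Phi_3$, where
\begin{equation}\label{Phi}
\begin{aligned}
&\Phi_1=-\tfrac12K,\qquad \Phi_2=\tfrac12(K^2-C),\\
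&\Phi_3=-\tfrac58K^3+\tfrac98KC+\tfrac14\partial_m(A\bar A\,\partial^mK).
\end{aligned}
\end{equation}
Each $\Phi_k$ is real and has $2k$ fields and $k$ derivatives, so the rescaling is admissible. The terms of (\ref{QPhi}) with four, six and eight fields are, in turn,
\begin{align*}
&\Phi_1K+\tfrac12(K^2-C)=-\tfrac12C,\\
&\Phi_2K+\Phi_1(K^2-C)=0,\\
&\Phi_3K+(\Phi_2+\tfrac12\Phi_1^2)(K^2-C)+\tfrac14A\bar A\,(\partial K)^2
=\tfrac12C^2+\tfrac14\partial_m(KA\bar A\,\partial^mK).
\end{align*}
A term with $2k\ge10$ fields has only $k$ derivatives. It therefore contains at least five undifferentiated fields and vanishes. Comparison with (\ref{KS2}) gives $L_Q[\Phi^{1/2}\psi]\simeq L_{KS}[\psi]$.

With the coupling $\kappa$ restored, the VA action is thus exactly equivalent to
\begin{equation}\label{main}
\boxed{\;S=-\frac12\int d^4x\,\Big[K[\chi]+\kappa^2\Big(\partial^m\chi^2\,\partial_m\bar\chi^2+\tfrac12K[\chi]^2\Big)\Big]\;}
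\end{equation}
The supersymmetry of (\ref{main}) is the VA transformation carried over by the two redefinitions. Since local redefinitions preserve tree amplitudes, all Goldstino tree amplitudes are generated by a single four-fermion vertex.

The reality of (\ref{main}) is the nontrivial point. If the volume form is written in the chiral coordinate $x+i\lambda\sigma\bar\lambda$ (compare \cite{SW}), it becomes $\det(1-2i\,\partial\lambda\sigma\bar\lambda)$. This is quartic at once, but it is complex, and its two spinor fields are no longer conjugate.

Restriction to fields independent of $x^3$ turns (\ref{VA}) into the $D=3$, $N=2$ Lagrangian and preserves all the identities above. For $D=3$, $N=1$ the term $T^{(3)}$ contains three undifferentiated fields and vanishes. This proves (I).

\section{The Fierz identity and the highest term of the determinant}

The reason for the cancellation of \cite{KM,Z2} is seen by writing, in any dimension,
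\[
T^{(D)}=\pm\,\theta^{\alpha_1}\!\cdots\theta^{\alpha_D}\,
\Gamma^0_{\alpha_1\beta_1}\!\cdots\Gamma^{D-1}_{\alpha_D\beta_D}\,
\varepsilon^{m_1\dots m_D}\partial_{m_1}\theta^{\beta_1}\!\cdots\partial_{m_D}\theta^{\beta_D}.
\]
The last factor is totally symmetric in the indices $\beta$, like a power of a \emph{commuting} spinor $\lambda$. Antisymmetrization in the indices $\alpha$ produces the $D\times D$ minors of the matrix $(\Gamma^m\lambda)_\alpha$. So $T^{(D)}=0$ if the map
\begin{equation}\label{map}
S\to\R^D,\qquad w\mapsto w\,\Gamma^m\lambda
\end{equation}
has rank below $D$ for every $\lambda$.

Conversely, let the rank be at least $k$ for some $\lambda$. Choose $w_1,\dots,w_k$ with independent images, and use these images as the first $k$ coordinate axes. At a given point put $\theta=\sum_i\eta_iw_i$, $\partial_j\theta=\xi_j\lambda$ for $j\le k$, and $\partial_j\theta=0$ otherwise, with Grassmannian $\eta_i,\xi_j$. Then $T^i{}_j=\eta_i\xi_j$ and $T^{(k)}=k!\prod_i\eta_i\xi_i\ne0$.

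A nonzero $T^{(k)}$ is not a divergence. Indeed, $\theta\Gamma^m\theta=0$ gives $\theta^\alpha\,\partial T^{(k)}/\partial(\partial_m\theta^\alpha)=0$. The Euler--Lagrange expression of $T^{(k)}$ contracted with $\theta$ is therefore exactly $2kT^{(k)}$, whereas it vanishes for a divergence.

It remains to find the rank of (\ref{map}) for $\lambda\ne0$. Put $q^m=\lambda\Gamma^m\lambda$. For a unit vector $\mathbf n$ the matrix $\mathbf n\cdot\boldsymbol\gamma$ is a traceless symmetric involution. Hence $\mathbf n\cdot\mathbf q\le q^0$, with equality exactly when $(\mathbf n\cdot\boldsymbol\gamma)\lambda=\lambda$. So $q$ is timelike or null, and it is null with spatial direction $\mathbf n$ exactly for these eigenvectors.

A covector $p\ne0$ annihilates the image of (\ref{map}) when $(p_0+\mathbf p\cdot\boldsymbol\gamma)\lambda=0$. This is the same eigenvector condition, with the unit vector $\mathbf n=-\mathbf p/p_0$. The rank is thus $D$ for timelike $q$ and $D-1$ for null $q$. We conclude that $T^{(k)}\ne0$ for $k<D$, and that
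\begin{equation}\label{fierz}
T^{(D)}=0\quad\Longleftrightarrow\quad(\lambda\Gamma_m\lambda)(\lambda\Gamma^m\lambda)=0\ \text{ for all }\lambda .
\end{equation}

The right side of (\ref{fierz}) is the Fierz identity of super Yang--Mills theory. It is known to hold exactly for the minimal spinors in $D=3,4,6,10$ \cite{BSS,Ev,BH}. In the present notation, the spinors with null $q$ form a family of spaces of dimension $s/2$ over the sphere $S^{D-2}$, and they fill $S$ exactly when $s=2(D-2)$. This proves (II).

In particular, the twelve-fermion vertex of the six-dimensional $(1,0)$ action and the twenty-fermion vertex of the ten-dimensional $N=1$ action cancel. In four dimensions the eight-fermion vertex cancels only for $N=1$.

\section{Null waves and the six-fermion vertex}

To prove (III) it is enough to consider fields depending on $x^0,x^1,x^2$. For them (\ref{VA}) reduces to a $3\times3$ determinant, and the redefinition (\ref{red}) remains covariant under $SL(2,\R)$. In a suitable orthonormal basis
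\[
S=\R^2\otimes\R^n,\qquad n=s/2,\qquad \Gamma^m=\sigma^m\otimes1,\qquad \sigma^m=(1,\sigma_3,\sigma_1).
\]
A dot between vectors will denote the Euclidean product of $\R^n$.

Choose $\lambda_1,\lambda_2,\lambda_3\in\R^2$ with zero sum and with skew products $\epsilon_{kj}=\langle\lambda_k\lambda_j\rangle$ equal to $\epsilon_{12}=\epsilon_{23}=\epsilon_{31}=1$. These indices are read modulo 3, and sums over them are written explicitly. For any spinor put $\theta_k=\langle\lambda_k\theta\rangle$, which has values in $\R^n$. The three forms $\theta_k\cdot\theta'_k$ are independent combinations of the forms $\theta\Gamma^m\theta'$. So there are linear coordinates $t_1,t_2,t_3$ in which
\[
T^k{}_j=\theta_k\cdot\partial_j\theta_k .
\]
For arbitrary Grassmannian functions $\chi_i(t_i)$ with values in $\R^n$, consider
\begin{equation}\label{sol}
\psi=\sum_i\lambda_i\,\chi_i(t_i),\qquad \psi_k=\chi_{k+1}-\chi_{k-1}.
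\end{equation}
Since $\partial_k\psi_k=0$ for each $k$, this field solves the free equation. From now on $T$ is evaluated on $\psi$:
\begin{equation}\label{Tsol}
T^k{}_j=\epsilon_{kj}\,\psi_k\cdot\dot\chi_j,\qquad \tr T=0,\qquad \sum_k\partial_kT^k{}_j=0 .
\end{equation}

Substitute (\ref{red}) into (\ref{VA}) and write $r=r^{(1)}$. On a free solution the quartic part is $-\frac12\tr T^2$ up to a divergence, whatever $r$ is. For $\chi_1=uf_1$, $\chi_2=uf_2$, $\chi_3=0$ with $|u|=1$, it equals $-\tau_1\tau_2\ne0$. So the four-fermion vertex is always present.

In the sextic part, $r^{(2)}$ multiplies the free equation and drops out. What remains is
\[
U\simeq\sum_kr_k\cdot\partial_kr_k-\sum_{k,j}T^k{}_j\,(\psi_j\cdot\partial_kr_j+r_j\cdot\partial_k\psi_j)+\det T .
\]
By the last relation in (\ref{Tsol}), the two terms in parentheses contribute equally after integration by parts. With $\partial_k\psi_j=\epsilon_{jk}\dot\chi_k$ we obtain
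\begin{equation}\label{U}
U\simeq\sum_kr_k\cdot\partial_kr_k+2\sum_{j\ne k}(\psi_k\cdot\dot\chi_j)(r_j\cdot\dot\chi_k)+\det T .
\end{equation}

The form of $r$ on free solutions is fixed by covariance. There $\partial_m\psi^I$ has spin $3/2$, while a product of two undifferentiated fields has spin 0 or 1. Spin $1/2$ does not occur in $\frac32\otimes0$ and occurs once in $\frac32\otimes1$. Consequently
\[
r^K=\tfrac12\,c^K{}_{I|JL}\,(\psi^J\sigma^m\psi^L)\,\partial_m\psi^I ,
\]
with real constants antisymmetric in $J,L$ and otherwise arbitrary. Regard them as a trilinear map $c(x|y,z)\in\R^n$. On the field (\ref{sol}),
\begin{equation}\label{rho}
r=\sum_i\lambda_i\rho_i,\qquad \rho_i=\tfrac12c(\dot\chi_i|\psi_i,\psi_i),\qquad r_k=\rho_{k+1}-\rho_{k-1}.
\end{equation}

Suppose that $n\ge3$ and that the six-fermion vertex has been removed. Then (\ref{U}) has zero average for all periodic $\chi_i$. Two choices of the waves lead to a contradiction.

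\medskip\noindent\emph{Three waves.}
Take $\chi_i=u_if_i$ with arbitrary $u_i\in\R^n$, and put
\begin{gather*}
g_{ij}=u_i\cdot u_j,\qquad c_i=c(u_i|u_{i+1},u_{i+2}),\qquad \Omega=\tau_1\tau_2\tau_3,\\
h_i=g_{i,i+1}\,u_{i+2}-g_{i,i+2}\,u_{i+1}.
\end{gather*}
From (\ref{rho}) we have $\rho_1=-c_1\dot f_1f_2f_3$ and its cyclic images, so that
\[
r_1=-f_1\,(c_2\,\dot f_2f_3-c_3\,f_2\dot f_3).
\]
The terms of (\ref{U}) are then
\begin{align*}
&r_1\cdot\partial_1r_1=-2\,c_2\cdot c_3\,\Omega,\\
&(\psi_2\cdot\dot\chi_1)(r_1\cdot\dot\chi_2)=g_{13}\,c_3\cdot u_2\,\Omega,\qquad
(\psi_3\cdot\dot\chi_1)(r_1\cdot\dot\chi_3)=-g_{12}\,c_2\cdot u_3\,\Omega,
\end{align*}
their cyclic images, and
\begin{align*}
\det T&=(\psi_1\cdot\dot\chi_2)(\psi_2\cdot\dot\chi_3)(\psi_3\cdot\dot\chi_1)
-(\psi_2\cdot\dot\chi_1)(\psi_3\cdot\dot\chi_2)(\psi_1\cdot\dot\chi_3)\\
&=2\,(g_{11}g_{22}g_{33}-g_{12}g_{23}g_{31})\,\Omega .
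\end{align*}
Since $\Omega$ is a nonzero constant, the average of $U$ vanishes only if
\begin{equation}\label{c1}
c_1\cdot c_2+c_2\cdot c_3+c_3\cdot c_1=\sum_ic_i\cdot h_i+g_{11}g_{22}g_{33}-g_{12}g_{23}g_{31}.
\end{equation}

Apply (\ref{c1}) first to $(u_1,u_2,u_3)=(x,y,y)$ with orthonormal $x,y$. Then $c_1=0$, $c_3=-c_2=c(y|x,y)$ and $h_2=-h_3=x$, and (\ref{c1}) reads $|c_3-x|^2=0$. Because $c$ is real,
\begin{equation}\label{c2}
c(y|x,y)=x\quad\text{for all orthonormal }x,y .
\end{equation}
Next apply it to an orthonormal triple $e_1,e_2,e_3$. Then $h_i=0$, and with $c_i=c(e_i|e_{i+1},e_{i+2})$ we get
\begin{equation}\label{c3}
c_1\cdot c_2+c_2\cdot c_3+c_3\cdot c_1=1 .
\end{equation}

\medskip\noindent\emph{Two waves.}
Keep the same triple and take
\[
\chi_1=(e_2\zeta_2+e_3\zeta_3)\sin t_1,\qquad \chi_2=e_1f_2+e_2\xi_2+e_3\xi_3,\qquad \chi_3=0,
\]
with Grassmannian constants $\zeta,\xi$. Now $\det T=0$, $\rho_3=0$, $\psi_1=\chi_2$ and $r_2=-\rho_1$. The terms of (\ref{U}) containing $\rho_2$ are quartic in $\chi_1$ and vanish. Since $\chi_2\cdot\dot\chi_2=\tau_2$, we are left with
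\[
U\simeq\rho_1\cdot\partial_2\rho_1-2\tau_2\,\rho_1\cdot\dot\chi_1 .
\]
Write $\dot\chi_1=e_2a+e_3b$, where $a=\zeta_2\cos t_1$ and $b=\zeta_3\cos t_1$. Then
\[
\rho_1=P\,f_2\xi_2+Q\,\xi_3f_2+R\,\xi_2\xi_3,
\]
and (\ref{c2}) gives
\begin{align*}
P&=c(\dot\chi_1|e_1,e_2)=e_1a+c_3b,\\
Q&=c(\dot\chi_1|e_3,e_1)=c_2a-e_1b,\\
R&=c(\dot\chi_1|e_2,e_3)=-e_3a+e_2b .
\end{align*}
It follows that
\begin{align*}
&\rho_1\cdot\partial_2\rho_1=2\,P\cdot Q\;\tau_2\xi_2\xi_3=-2(1+c_2\cdot c_3)\,ab\,\tau_2\xi_2\xi_3,\\
&\tau_2\,\rho_1\cdot\dot\chi_1=R\cdot\dot\chi_1\;\tau_2\xi_2\xi_3=-2\,ab\,\tau_2\xi_2\xi_3 .
\end{align*}
Thus $U\simeq2(1-c_2\cdot c_3)\,ab\,\tau_2\xi_2\xi_3$. The average of $ab$ is $\frac12\zeta_2\zeta_3\ne0$, so $c_2\cdot c_3=1$.

\medskip
Cyclic relabelling of the triple gives $c_3\cdot c_1=c_1\cdot c_2=1$ as well. The left side of (\ref{c3}) is therefore 3, which is a contradiction. This proves (III). The argument needs three orthonormal vectors in $\R^n$, so it applies exactly when the construction of Section~4 does not.

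\section{Internal symmetry and the higher vertices}

Let $S=S_0\otimes\R^N$, where $S_0$ is irreducible of dimension $s_0$. In this section the matrices (\ref{gam}) act on $S_0$. Let the redefinition (\ref{red}) be $O(N)$-covariant, which in four dimensions is weaker than $U(N)$-covariance.

Fix $3\le k\le\min(D,N)$. Choose independent null covectors $p_1,\dots,p_k$ and spinors $u_i\in S_0$ with $p_{im}\Gamma^mu_i=0$. Put $t_i=p_{im}x^m$ and take the test field
\[
\psi^i=u_if_i\quad(i\le k),\qquad \psi^I=0\quad(I>k).
\]

By the first fundamental theorem for $O(N)$ \cite{Weyl}, each term of $r^{(l)I}$ is one field with the free index $I$ multiplied by $l$ singlet bilinears. The coefficients can be chosen Lorentz covariant, since the Lorentz algebra is semisimple. By (\ref{wave}), a singlet bilinear without derivatives vanishes on the test field. Only $l$ derivatives are available, so in a surviving term each bilinear carries exactly one and the free field carries none. Hence
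\begin{equation}\label{M}
\theta^i=M\,u_if_i ,
\end{equation}
where the matrix $M=1+\dots$ is a Lorentz covariant polynomial in the constant tensor $\sum_j\tau_j\,p_{jm}\,u_ju_j^T$.

On this field the vertex with $2k$ fermions is a constant multiple of $\tau_1\cdots\tau_k$, and it is linear in each matrix $u_ju_j^T$. Suppose it vanishes for all choices of $p_j$ and $u_j$. The matrix $p_{jm}\tilde\Gamma^m$ is proportional to the orthogonal projector onto the allowed spinors $u_j$. By linearity, the vertex still vanishes after the replacement
\[
u_ju_j^T\to-p_{jm}\tilde\Gamma^m/s_0,\qquad\text{under which}\qquad u_j\Gamma^nu_j\to p_j^n .
\]
Then $M$ becomes a covariant polynomial in the symmetric tensor $\Theta^{mn}=\sum_j\tau_j\,p_j^mp_j^n$.

Such a polynomial commutes with all $\gamma^i$. To see this, first let $\Theta$ be a diagonal numerical tensor. It is fixed by the reversal of the two axes $0$ and $i$. This reversal is a boost with rapidity $i\pi$ and acts on spinors as a multiple of $\gamma^i$. Polynomial covariance extends to complex Lorentz transformations, so $M(\Theta)$ commutes with every $\gamma^i$, and hence with the Lorentz group. The Lorentz images of the diagonal tensors contain an open set, so the property holds identically.

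The symmetric matrix $M^TM$ then commutes with the $\gamma^i$ too, and by irreducibility it is a scalar $\phi(\Theta)$. This scalar is Lorentz invariant, so it is a polynomial in the traces $\tr\Theta^l$, with $\phi(0)=1$. Substitution of (\ref{M}) gives $T=\phi\,\Theta$ and
\[
\det(1+T)=\exp\sum_{l\ge1}\frac{(-1)^{l-1}}{l}\,\phi^l\,\tr\Theta^l .
\]
The part of degree $k$ in $\Theta$ is $(-1)^{k-1}\tr\Theta^k/k$ plus products of two or more traces.

Put $s_{ij}=p_i^mp_{jm}$. The monomial $\tau_1\cdots\tau_k\,s_{12}s_{23}\cdots s_{k1}$ occurs in $\tr\Theta^k$ with coefficient $2k$. It cannot occur in a product of traces, whose indices split into shorter cycles. The $s_{ij}$ with $i<j$ are independent variables, because every symmetric matrix with zero diagonal and entries near $s_{ij}=-1$ has Lorentzian signature and is a Gram matrix of $k\le D$ null vectors. So the vertex does not vanish, which proves (IV).

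\section{From the determinant to the minimal action}

Statements (I) and (III) settle when the Goldstino is a four-fermion theory: \emph{in dimension $D\ge3$ the VA Lagrangian is equivalent to a quartic one if and only if there are at most four real supercharges.} Together with (II) and (IV) they give the following degrees in the fermion field.

\begin{center}
\begin{tabular}{lcc}
supersymmetry & determinant & least over equivalent forms\\ \hline
$D=3$, $N=1$ & 4 & 4\\
$D=3$, $N=2$ & 6 & 4\\
$D=3$, $N\ge3$ & 6 & 6\\
$D=4$, $N=1$ & 6 & 4\\
$D=4$, $N=2,3$ & 8 & 6 or 8\\
$D=4$, $N\ge4$ & 8 & $8^*$\\
$D=6$, $(1,0)$ & 10 & at least 6\\
$D=10$, $N=1$ & 18 & at least 6\\
any $D$, $N\ge D$ copies of $S_0$ & $2D$ & $(2D)^*$
\end{tabular}
\end{center}

An asterisk marks a minimum over $O(N)$-covariant redefinitions. Without that restriction only the lower bound 6 is proved there. The exact minimum in the intermediate cases is not determined here. The first open case is the eight-fermion vertex for $D=4$, $N=2,3$.

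\begin{thebibliography}{99}

\bibitem{VA}
D.V. Volkov and V.P. Akulov, JETP Lett. {\bf 16}, 438 (1972); Phys. Lett. {\bf B46}, 109 (1973); Theor. Math. Phys. {\bf 18}, 28 (1974).
\bibitem{Z1}
A.A. Zheltukhin, Dmitrij Volkov, super-Poincare group and Grassmann variables, Ann. Phys. (Berlin) {\bf 19}, 177 (2010).
\bibitem{KM}
S.M. Kuzenko and S.A. McCarthy, JHEP {\bf 05}, 012 (2005), hep-th/0501172.
\bibitem{Z2}
A.A. Zheltukhin, On the cancellation of 4-derivative terms in the Volkov-Akulov action, arXiv:1003.4143.
\bibitem{Roc}
M. Ro\v{c}ek, Phys. Rev. Lett. {\bf 41}, 451 (1978).
\bibitem{SW}
S. Samuel and J. Wess, Nucl. Phys. {\bf B221}, 153 (1983).
\bibitem{CDDFG}
R. Casalbuoni, S. De Curtis, D. Dominici, F. Feruglio and R. Gatto, Phys. Lett. {\bf B220}, 569 (1989).
\bibitem{KS}
Z. Komargodski and N. Seiberg, JHEP {\bf 09}, 066 (2009), arXiv:0907.2441.
\bibitem{CDF}
N. Cribiori, G. Dall'Agata and F. Farakos, Interactions of $\mathcal N$ Goldstini in superspace, arXiv:1607.01277.
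\bibitem{KT1}
S.M. Kuzenko and S.J. Tyler, Relating the Komargodski-Seiberg and Akulov-Volkov actions: Exact nonlinear field redefinition, Phys. Lett. {\bf B698}, 319 (2011), arXiv:1009.3298.
\bibitem{KT2}
S.M. Kuzenko and S.J. Tyler, On the Goldstino actions and their symmetries, JHEP {\bf 05}, 055 (2011), arXiv:1102.3043.
\bibitem{CHZ}
Q. Cao, Z. Han and F. Zhu, NLSM amplitudes from a quartic two-derivative theory, arXiv:2607.27345.
\bibitem{Del}
P. Deligne, Notes on spinors, in Quantum Fields and Strings: A Course for Mathematicians, Vol.~1 (AMS, Providence, 1999).
\bibitem{BSS}
L. Brink, J.H. Schwarz and J. Scherk, Nucl. Phys. {\bf B121}, 77 (1977).
\bibitem{Ev}
J.M. Evans, Nucl. Phys. {\bf B298}, 92 (1988).
\bibitem{BH}
J.C. Baez and J. Huerta, Division algebras and supersymmetry I, arXiv:0909.0551.
\bibitem{Weyl}
H. Weyl, The Classical Groups (Princeton University Press, Princeton, 1939).

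\end{thebibliography}
\end{document}
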